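\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Pic{{\rm Pic}}
\def\Det{{\rm Det}}
\def\disc{{\rm disc}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Finiteness theorems for integral tensors\\ with given hyperdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field. We prove that there are finitely many orbits of tensors over $\O_K$ with given nonzero hyperdeterminant, in every format lying two steps inside the boundary format. These include $3\times n\times n$ and $2\times2\times n\times n$. Apart from the classical cases, the same statement is false in every boundary format, and in every three-dimensional format one step inside the boundary. We also determine exactly when finiteness holds for systems of multihomogeneous forms of a common multidegree that cut out a curve.
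\end{abstract}

\section{Introduction}

Birch and Merriman \cite{BM} showed that the degree and the discriminant of an integral binary form determine its $\GL_2(\Z)$-orbit up to finitely many possibilities, provided that the discriminant is not zero. The corresponding statement for ternary forms is due to Janbazi and Shankar \cite{JS}. In this article, we study the question for tensors, where the role of the discriminant is played by Cayley's hyperdeterminant.

Fix integers $k_0\geq k_1\geq\cdots\geq k_r\geq1$. A {\it tensor of format} $(k_0+1)\times\cdots\times(k_r+1)$ over a ring $R$ is an element of $R^{k_0+1}\otimes\cdots\otimes R^{k_r+1}$. When naming a particular format, we list its sides in any order. The group $\prod_i\GL_{k_i+1}(R)$ acts on these tensors. Put
\begin{equation*}
\delta:=k_1+\cdots+k_r-k_0 .
\end{equation*}
The hyperdeterminant $\Det$ exists precisely when $\delta\geq0$, and the formats with $\delta=0$ are called {\it boundary formats} \cite[Chapter 14]{GKZ}. It is an irreducible polynomial with coprime integer coefficients, invariant under $\prod_i\SL_{k_i+1}$. For the format $2\times n\times n$, it is the discriminant of the binary form $\det(xA_1+yA_2)$, and we are back in the situation of \cite{BM}. Our first result is as follows.

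\begin{theorem}\label{thm:tensor}
Fix a format with $\delta=2$. Let $K$ be a number field and let $D\in\O_K$ be nonzero. Then the tensors of this format over $\O_K$ with hyperdeterminant $D$ form finitely many $\prod_i\SL_{k_i+1}(\O_K)$-orbits.
\end{theorem}

This applies to the formats $3\times n\times n$ for $n\geq3$, to $4\times n\times(n+1)$ for $n\geq4$, to $2\times2\times n\times n$ for $n\geq2$, and to infinitely many formats with any given number $r+1\geq3$ of indices.

The number $\delta$ has a geometric meaning. A tensor is a system of $k_0+1$ multilinear equations on $\P^{k_1}\times\cdots\times\P^{k_r}$, and its hyperdeterminant is nonzero exactly when these equations meet transversally. They then cut out a smooth variety of dimension $\delta-1$, which is a curve when $\delta=2$. We treat such curves in all multidegrees. Let
\begin{equation*}
X=\P^{k_1}\times\cdots\times\P^{k_r},\qquad L=\O(d_1,\ldots,d_r),\qquad m=\dim X\geq2,
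\end{equation*}
where $k_i,d_i\geq1$, and where we exclude the trivial case $r=d_1=1$. Let $V(R)$ be the set of $(m-1)$-tuples of forms of multidegree $(d_1,\ldots,d_r)$ with coefficients in $R$. The groups
\begin{equation*}
G=\GL_{m-1}\times\prod_{i=1}^r\GL_{k_i+1}\qquad\mbox{and}\qquad
G^1=\SL_{m-1}\times\prod_{i=1}^r\SL_{k_i+1}
\end{equation*}
act on $V$. There is a discriminant $\Delta\in\Z[V]$, recalled in \S2.1, which is the hyperdeterminant when every $d_i$ is $1$. We call $(X,L)$ {\it exceptional} if, after reordering the factors,
\begin{equation*}
X=\P^1\times\P^k,\qquad L=\O(a,1),\qquad a\geq2,\qquad (k,a)\neq(1,2).
\end{equation*}
Theorem \ref{thm:tensor} is a special case of the following classification.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, and let $S$ be a finite set of places of $K$ that includes the archimedean ones.
\begin{itemize}
\item[{\rm (a)}] Suppose that $(X,L)$ is not exceptional. Then for each nonzero $D\in\O_{K,S}$, the elements of $V(\O_{K,S})$ with discriminant $D$ form finitely many $G^1(\O_{K,S})$-orbits. The elements whose discriminant is a unit form finitely many $G(\O_{K,S})$-orbits.
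\item[{\rm (b)}] Suppose that $(X,L)$ is exceptional. Then for some nonzero integer $D$, the elements of $V(\Z)$ with discriminant $D$ meet infinitely many $G(\Z)$-orbits.
\end{itemize}
\end{theorem}

The format $3\times n\times n$ has a consequence for matrices. By the theorem of Latimer and MacDuffee, the integer matrices with a given squarefree characteristic polynomial fall into finitely many conjugacy classes. We obtain a version for pairs.

\begin{corollary}\label{cor:det}
Let $f\in\O_K[x,y,z]$ be a form of degree $n\geq3$ with nonzero discriminant. Then the triples of $n\times n$ matrices over $\O_K$ with $\det(xA_1+yA_2+zA_3)=f$ fall into finitely many classes under left and right multiplication by $\GL_n(\O_K)$. In particular, the pairs $(A_2,A_3)$ with $\det(xI+yA_2+zA_3)=f$ fall into finitely many classes under simultaneous conjugation by $\GL_n(\O_K)$.
\end{corollary}

Some comments on these statements are in order.

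\begin{remark}{\rm
{\bf (1).} For $X=\P^2$, Theorem \ref{thm:main}(a) is the theorem of Janbazi and Shankar \cite{JS}. For $X=\P^m$, it is a form of the Shafarevich conjecture for complete intersection curves, which was proved by Javanpeykar and Loughran \cite{JL}. The new cases are those with $r\geq2$. Related finiteness results, for complements of dual varieties of curves, have been obtained by Chen, Garcia-Fritz, Mathur and Pasten \cite{CGMP}.

\vspace{.05in}

\noindent {\bf (2).} Unlike a smooth plane curve, which determines its equation up to a complex change of variables, the curve attached to a tensor need not determine the tensor. For the format $3\times n\times n$, the complex orbits with a given curve of genus $g$ are parametrized, up to automorphisms of the curve, by the complement of the theta divisor in $\Pic^{g-1}$ (see Vinnikov \cite{Vi} and Beauville \cite{Be}, and Bhargava--Ho \cite{BH} for genus one). Thus the triples in Corollary \ref{cor:det} have $(n-1)(n-2)/2$ moduli over $\C$, and the corollary is not a consequence of reduction theory.

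\vspace{.05in}

\noindent {\bf (3).} Our finiteness results depend on theorems of Faltings, and are not effective.
}\end{remark}

Our last result shows that the value $\delta=2$ in Theorem \ref{thm:tensor} cannot be lowered.

\begin{theorem}\label{thm:fail}
Fix one of the following formats.
\begin{itemize}
\item[{\rm (a)}] A format with $\delta=0$, other than $n\times n$ and $2\times n\times(n+1)$.
\item[{\rm (b)}] A format with three indices and $\delta=1$, other than $2\times n\times n$.
\end{itemize}
Then for some nonzero integer $D$, the tensors over $\Z$ with hyperdeterminant $D$ meet infinitely many $\prod_i\GL_{k_i+1}(\Z)$-orbits.
\end{theorem}

For example, when $3\leq n\leq n'$, the hyperdeterminant of format $3\times n\times n'$ exists for $n'\in\{n,n+1,n+2\}$, and the analogue of the Birch--Merriman theorem holds if and only if $n'=n$. We do not settle the formats with $\delta\geq3$, or those with $\delta=1$ and more than three indices.

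\medskip

We now outline the proofs. The first and last steps in the proof of Theorem \ref{thm:main}(a) are those used in \cite{JS}: Faltings' theorem leaves finitely many possibilities for the curve $C$, and reduction theory passes from orbits over $\overline K$ to integral orbits. Between them, we must deal with the systems that have a given curve. Such a system is determined over $\overline K$ by $r$ line bundles on $C$, and hence by a point of an abelian variety. If infinitely many of these points occurred, then by the Mordell--Lang theorem they would be Zariski dense in a translate $B$ of a nonzero abelian subvariety. We prove that the points of $B$ that come from nondegenerate systems form an open set, on which the absolute invariants are regular functions. This open set therefore omits a divisor. Good reduction makes our points integral with respect to that divisor, and Faltings' theorem on integral points of abelian varieties gives a contradiction.

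For Theorems \ref{thm:main}(b) and \ref{thm:fail}, we construct families over the affine line in which the discriminant is constant but the geometric orbit is not. The members with integer parameter are then told apart by their reductions modulo primes.

\section{The representations $V$ and their curves}

In this section, we attach a curve and $r$ line bundles to a nondegenerate element of $V$, and we study how the element varies with the line bundles. Throughout, $F$ is an algebraically closed field of characteristic $0$. We write $H_i$ for the pullback to $X$ of $\O(1)$ on the $i$th factor, and we use additive notation, so that $L=\sum d_iH_i$.

\subsection{The discriminant}

For $v=(f_1,\ldots,f_{m-1})\in V(R)$, let $C_v\subset X_R$ be the scheme defined by $f_1=\cdots=f_{m-1}=0$. When $R$ is a field, we say that $v$ is {\it nondegenerate} if the differentials of the $f_j$ are linearly independent at every geometric point of $C_v$. In this case $C_v$ is a smooth curve.

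An element $v\in V(F)$ is degenerate exactly when the form $\sum_jy_jf_j$ has a singular zero on $\P^{m-2}\times X$. Hence the degenerate elements form the cone over the dual variety of $\P^{m-2}\times X$, embedded in multidegree $(1,d_1,\ldots,d_r)$. Such a dual variety is a hypersurface if and only if every factor embedded in degree $1$ has dimension at most half of the total dimension \cite[Chapter 13, \S2]{GKZ}. Here the total dimension is $2m-2$, and the condition holds because we have excluded $r=d_1=1$. We let $\Delta\in\Z[V]$ be an irreducible equation of this hypersurface with coprime coefficients. We will use the following properties.
\begin{itemize}
\item[(1)] The polynomial $\Delta$ is homogeneous of positive degree and is $G^1$-invariant.
\item[(2)] Outside a finite set of positive characteristics, $v$ is nondegenerate if and only if $\Delta(v)\neq0$.
\end{itemize}
The second holds because the degenerate locus and the zero locus of $\Delta$ are closed subsets of the affine space $V$ over $\Z$ with the same generic fiber. We write $U$ for the affine open subscheme of $V$ on which $\Delta$ is invertible.

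\subsection{Recovering an orbit from a curve with line bundles}

We call $(X,L)$ {\it special} if, after reordering the factors, it is $(\P^1\times\P^k,\O(a,1))$ with $a\geq2$. Every special pair other than $(\P^1\times\P^1,\O(2,1))$ is exceptional.

\begin{lemma}\label{lem:koszul}
Let $v=(f_1,\ldots,f_{m-1})\in U(F)$.
\begin{itemize}
\item[{\rm (a)}] The curve $C_v$ is connected.
\item[{\rm (b)}] The $f_j$ are a basis of the kernel of $H^0(X,L)\to H^0(C_v,L)$.
\item[{\rm (c)}] If $(X,L)$ is not special, then $H^0(X,H_i)\to H^0(C_v,H_i)$ is an isomorphism for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
For a line bundle $N$ on $X$, the Koszul complex of the $f_j$ gives a spectral sequence
\begin{equation*}
E_1^{-j,q}=H^q(X,N-jL)^{\oplus\binom{m-1}{j}}\ \Longrightarrow\ H^{q-j}(C_v,N),
\qquad 0\leq j\leq m-1.
\end{equation*}
By the K\"unneth formula, a line bundle of negative degree on every factor of $X$ has cohomology only in degree $m$. The corresponding terms have $q-j\geq1$, and do not affect $H^0(C_v,N)$.

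For $N=\O$, this applies to all terms with $j\geq1$, and (a) follows. For $N=L$, it applies to all terms with $j\geq2$. We are left with an exact sequence
\begin{equation*}
0\to F^{m-1}\to H^0(X,L)\to H^0(C_v,L)\to0,
\end{equation*}
which gives (b). For $N=H_i$, it applies to all terms with $j\geq1$, except when $j=d_i=1$. In that case $r\geq2$, and $H_i-L$ has cohomology only in degree $m-k_i\geq1$. This term can affect $H^0(C_v,H_i)$ only if $m-k_i=1$. Then $X=\P^1\times\P^{k_i}$ and $L=\O(a,1)$, and the group in question is $H^1(\P^1,\O(-a))$. It vanishes unless $a\geq2$, which proves (c).
\end{proof}

The genus $g$ of $C_v$ and the degree $e_i$ of $H_i$ on $C_v$ are given by
\begin{equation*}
2g-2=(K_X+(m-1)L)\cdot L^{m-1},\qquad e_i=H_i\cdot L^{m-1}>0.
\end{equation*}
In particular, they do not depend on $v$. For a special pair, the first formula gives $g=0$.

\begin{proposition}\label{prop:torelli}
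Suppose that $(X,L)$ is not special, and let $v,w\in U(F)$. If there is an isomorphism $\phi:C_v\to C_w$ with $\phi^*H_i\cong H_i$ for every $i$, then $v$ and $w$ are $G(F)$-equivalent.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:koszul}(c), the projections of the two curves to $\P^{k_i}$ are given by the complete linear systems of $H_i$. Hence $\phi$ is the restriction of an element of $\prod_i\PGL_{k_i+1}(F)$, and we may assume that $C_v=C_w$. By Lemma \ref{lem:koszul}(b), the tuples $v$ and $w$ are then two bases of the same space, so they differ by an element of $\GL_{m-1}(F)$.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that $(X,L)$ is not exceptional.
\begin{itemize}
\item[{\rm (a)}] If $g=0$, then $U(F)$ is a single $G(F)$-orbit.
\item[{\rm (b)}] Every $G^1(F)$-orbit in $U(F)$ is closed in $V(F)$. The intersection of a $G(F)$-orbit with a level set $\{\Delta=D\}$, where $D\neq0$, is a finite union of such orbits.
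\item[{\rm (c)}] The $G$-invariant regular functions on $U_F$ separate the $G(F)$-orbits.
\end{itemize}
\end{lemma}
\begin{proof}
A line bundle on $\P^1$ is determined by its degree, so (a) follows from Proposition \ref{prop:torelli} if the pair is not special. In the remaining case $(\P^1\times\P^1,\O(2,1))$, the curve $C_v$ is the graph of a map $\P^1\to\P^1$ of degree $2$, and every such map is $z\mapsto z^2$ in suitable coordinates.

The group $G(F)$ is generated by $G^1(F)$ and its center, and the center acts on $V$ through all the nonzero scalars. Thus $G(F)v=F^\times\cdot G^1(F)v$. Since $\Delta$ is homogeneous of positive degree, this gives the second assertion of (b).

We claim that all $G^1(F)$-orbits in $U(F)$ have the same dimension. If $g=0$, they are scalar multiples of one another by (a). If $g\geq1$, we show that the stabilizer of $v$ in $G^1(F)$ is finite. It maps to the group of automorphisms of $C_v$ that preserve the class of $H_1$, and this group is finite since $e_1>0$. Let $(\gamma_0,\ldots,\gamma_r)$ lie in the kernel. For $i\geq1$, the matrix $\gamma_i$ acts on $H^0(C_v,H_i)$ by a scalar. By Lemma \ref{lem:koszul}(c), it is a scalar matrix of determinant $1$. The matrix $\gamma_0$ is determined by the others, because the $f_j$ are linearly independent. This proves the claim.

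The boundary of an orbit is a union of orbits of smaller dimension. Hence the $G^1(F)$-orbits are closed in the level sets of $\Delta$, which completes the proof of (b). The $G(F)$-orbits in $U(F)$ also all have the same dimension, so they are closed in $U(F)$. Since $U$ is affine and $G$ is reductive, (c) follows.
\end{proof}

\subsection{Varying the line bundles on a fixed curve}

Assume in this subsection that $g\geq1$, so that $(X,L)$ is not special. Fix a smooth projective connected curve $C$ of genus $g$ over $F$, and set
\begin{equation*}
J=\Pic^{e_1}(C)\times\cdots\times\Pic^{e_r}(C).
\end{equation*}
We say that $v\in U(F)$ {\it represents} the point $(M_1,\ldots,M_r)\in J(F)$ if there is an isomorphism $\phi:C\to C_v$ with $\phi^*H_i\cong M_i$ for every $i$. Let $W\subset J(F)$ be the set of points that are represented. By Proposition \ref{prop:torelli}, each point of $W$ determines a $G(F)$-orbit. The following result is our main geometric tool.

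\begin{proposition}\label{prop:divisor}
Let $B\subset J$ be a smooth irreducible closed subvariety in which $W\cap B$ is Zariski dense. Then $W\cap B$ is open in $B$. If two of its points determine different $G(F)$-orbits, then $B\setminus W$ contains a nonzero effective divisor of $B$.
\end{proposition}
\begin{proof}
Let $b\in W\cap B$ be represented by $v$. We construct an open neighborhood $B'\subset B$ of $b$ and a morphism $\sigma:B'\to U$ such that $\sigma(b')$ represents $b'$ for every $b'\in B'$.

Let $\mathcal M_i$ be the pullback to $C\times B$ of a Poincar\'e bundle on $C\times\Pic^{e_i}(C)$. By Lemma \ref{lem:koszul}(c), we have $h^0(C,M_i)=k_i+1$ at each point of the dense set $W\cap B$. By semicontinuity, $k_i+1$ is the minimal value of $h^0(C,M_i)$ on $B$, and it is attained on a neighborhood of $b$. Over this neighborhood the direct image of $\mathcal M_i$ is locally free and commutes with base change. Choose frames of these direct images near $b$ that restrict at $b$ to the homogeneous coordinates on $C_v$. Being base point free and being a closed immersion are open conditions on the base. So on some neighborhood $B'$ of $b$, the frames define a morphism
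\begin{equation*}
\phi:C\times B'\to X
\end{equation*}
such that each $\phi_{b'}$ is a closed immersion, $\phi^*H_i\cong\mathcal M_i$, and $\phi_b(C)=C_v$.

Let $\Gamma\subset C(F)$ be a finite set of more than $\sum d_ie_i$ points, and consider the evaluation map of vector bundles on $B'$
\begin{equation*}
H^0(X,L)\otimes\O_{B'}\to\bigoplus_{c\in\Gamma}(\phi^*L)|_{\{c\}\times B'}.
\end{equation*}
Its kernel at $b'$ is the space of forms that vanish on $\phi_{b'}(C)$. If $b'$ is represented by $w$, then $\phi_{b'}(C)$ is a translate of $C_w$ under $\prod_i\PGL_{k_i+1}(F)$, by Lemma \ref{lem:koszul}(c). The kernel then has dimension $m-1$, by Lemma \ref{lem:koszul}(b). These points $b'$ are dense and include $b$. After shrinking $B'$, the kernel is therefore a trivial subbundle of rank $m-1$. A frame of it that extends $v$ is a morphism $\sigma:B'\to V$ with $\sigma(b)=v$, and after shrinking again we may assume that $\sigma(B')\subset U$. For each $b'\in B'$, the curve $C_{\sigma(b')}$ is smooth and connected and contains $\phi_{b'}(C)$. The two curves are thus equal, and $\sigma(b')$ represents $b'$.

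It follows that $W\cap B$ is open. Moreover, if $h$ is a $G$-invariant regular function on $U_F$, then the functions $h\circ\sigma$ agree on overlaps by Proposition \ref{prop:torelli}, and so define a regular function on $W\cap B$. If two points of $W\cap B$ determine different orbits, then by Lemma \ref{lem:closed}(c) we may choose $h$ so that this function is not constant. As $B$ is smooth and projective, the function has a nonzero divisor of poles, and this divisor is disjoint from $W$.
\end{proof}

\section{Finiteness results for systems defining curves}

In this section, we prove Theorem \ref{thm:main}(a), Theorem \ref{thm:tensor} and Corollary \ref{cor:det}. We fix a number field $K$ and a finite set $S$ of places that includes the archimedean ones.

\subsection{Finiteness of orbits over $\overline K$}

We use the following three diophantine results.

\begin{theorem}\label{thm:faltings}
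{\rm (a)} For each $g\geq2$, only finitely many $K$-isomorphism classes of smooth projective curves of genus $g$ over $K$ have good reduction outside $S$. The same holds for elliptic curves.

{\rm (b)} If $A$ is an abelian variety over $K$, then the Zariski closure of any subset of $A(K)$ is a finite union of translates of abelian subvarieties.

{\rm (c)} If $E$ is an ample effective divisor on an abelian variety $A$ over $K$, then every model of $A\setminus E$ of finite type over $\O_{K,S}$ has finitely many $\O_{K,S}$-points.
\end{theorem}

Part (a) is due to Faltings \cite{F83}, and to Shafarevich for elliptic curves \cite[Theorem IX.6.1]{Si}. Parts (b) and (c) are proved by Faltings in \cite{F94} and \cite[Corollary 6.2]{F91}, respectively. The divisor provided by Proposition \ref{prop:divisor} need not be ample, so we record a standard consequence of (c).

\begin{corollary}\label{cor:nondense}
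If $E$ is a nonzero effective divisor on an abelian variety $A$ over $K$, then the $\O_{K,S}$-points of a finite type model of $A\setminus E$ are not Zariski dense in $A$.
\end{corollary}
\begin{proof}
We may assume that $E$ is reduced. Let $A'$ be the quotient of $A$ by the identity component of the stabilizer of $E$. Then $E$ is the pullback of a nonzero effective divisor $E'$ on $A'$, and in particular $\dim A'>0$. The stabilizer of $E'$ is finite, so $E'$ is ample \cite[\S6]{Mu}. After enlarging $S$, the map $A\setminus E\to A'\setminus E'$ extends to models. By Theorem \ref{thm:faltings}(c), the points in question lie in finitely many of its fibers.
\end{proof}

\begin{proposition}\label{prop:geometric}
Suppose that $(X,L)$ is not exceptional. Then $U(\O_{K,S})$ is contained in finitely many $G(\overline K)$-orbits.
\end{proposition}
\begin{proof}
If $g=0$, this is Lemma \ref{lem:closed}(a). Let $g\geq1$, and suppose that $T\subset U(\O_{K,S})$ is an infinite set whose elements are pairwise $G(\overline K)$-inequivalent. In seeking a contradiction, we are free to enlarge $K$ and $S$, and to replace $T$ by an infinite subset. We write $R=\O_{K,S}$. We may assume that $e_1$ is invertible in $R$, and that $S$ contains the places above the finitely many characteristics excluded in \S2.1. Then $C_v$ is a smooth projective curve over $R$ for each $v\in T$.

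We first reduce to a single curve. If $g=1$, the map
\begin{equation*}
C_v=\Pic^1_{C_v/R}\to\Pic^{e_1}_{C_v/R},\qquad p\mapsto\O(e_1p),
\end{equation*}
is finite \'etale of degree $e_1^2$. Its fiber over $H_1$ is a finite \'etale $R$-scheme of that degree. By the Hermite--Minkowski theorem, one finite extension of $K$ splits all of these schemes. After enlarging $K$, we may therefore assume that every $C_v$ has a rational point, and so is an elliptic curve. For any $g\geq1$, Theorem \ref{thm:faltings}(a) now allows us to assume that the generic fibers of the $C_v$, for $v\in T$, are all isomorphic. A smooth projective model of a curve of positive genus is its minimal regular model, and is therefore unique. Hence there are a smooth projective curve $C$ over $R$ and $R$-isomorphisms $\phi_v:C\to C_v$ for all $v\in T$. We may assume that $C$ has a section. Then
\begin{equation*}
\mathcal J=\Pic^{e_1}_{C/R}\times_R\cdots\times_R\Pic^{e_r}_{C/R}
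\end{equation*}
is isomorphic to an abelian scheme. We apply \S2.3 to its geometric generic fiber $J$.

Let $\mathcal Z$ be the $R$-scheme of pairs $(v,\phi)$, where $v$ is a point of $U$ and $\phi:C\to C_v$ is an isomorphism. The graphs of these isomorphisms have a fixed Hilbert polynomial in $C\times X$, so $\mathcal Z$ is of finite type over $R$. We have a morphism
\begin{equation*}
\pi:\mathcal Z\to\mathcal J,\qquad (v,\phi)\mapsto(\phi^*H_1,\ldots,\phi^*H_r),
\end{equation*}
and $\pi(\mathcal Z(\overline K))=W$. For $v\in T$, put $b_v=\pi(v,\phi_v)\in\mathcal J(R)$. These points are distinct by Proposition \ref{prop:torelli}. Their Zariski closure in $J$ thus has an irreducible component $B$ of positive dimension, and the points $b_v$ that lie on $B$ are dense in it. By Theorem \ref{thm:faltings}(b), $B$ is a translate of an abelian subvariety.

The points $b_v$ belong to $W$ and determine different orbits. By Proposition \ref{prop:divisor}, there is a nonzero effective divisor $E$ of $B$ that is disjoint from $W$. We may assume that $B$ and $E$ are defined over $K$. Let $\mathcal B$ and $\mathcal E$ be their closures in $\mathcal J$. The scheme $\pi^{-1}(\mathcal E)$ is of finite type over $R$ and has no $\overline K$-points, so it lies over finitely many primes. We add these primes to $S$, after which $\pi^{-1}(\mathcal E)$ is empty.

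Each section $b_v$ lifts to $\mathcal Z(R)$, and is therefore disjoint from $\mathcal E$. Those that lie on $B$ then form a Zariski dense set of $R$-points of $\mathcal B\setminus\mathcal E$. This contradicts Corollary \ref{cor:nondense}.
\end{proof}

\subsection{Finiteness of integral orbits}

To pass to integral orbits, we use the theorem of Borel and Harish-Chandra on closed orbits \cite[Theorem 6.9]{BHC}, in the $S$-arithmetic form due to Borel \cite[\S8]{Bo}. For our representation, it reads as follows.

\begin{theorem}\label{thm:borel}
Let $v\in V(K)$ be an element whose $G^1(\overline K)$-orbit is Zariski closed. Then the intersection of this orbit with $V(\O_{K,S})$ is a finite union of $G^1(\O_{K,S})$-orbits.
\end{theorem}

We can now prove our finiteness results.

\medskip

\noindent{\bf Proof of Theorems \ref{thm:main}(a) and \ref{thm:tensor}:}
Let $D\in\O_{K,S}$ be nonzero, and let $T(D)$ be the set of $v\in V(\O_{K,S})$ with $\Delta(v)=D$. Then $T(D)\subset U(\O_{K,S'})$, where $S'$ consists of $S$ and the primes dividing $D$. By Proposition \ref{prop:geometric}, the set $T(D)$ meets finitely many $G(\overline K)$-orbits. By Lemma \ref{lem:closed}(b), it meets finitely many $G^1(\overline K)$-orbits, all of which are closed. Theorem \ref{thm:borel}, applied with the original set $S$, shows that $T(D)$ is a finite union of $G^1(\O_{K,S})$-orbits.

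Multiplication by a unit $u$ is induced by an element of $G(\O_{K,S})$, and multiplies $\Delta$ by $u^{\deg\Delta}$. Since $\O_{K,S}^\times$ is finitely generated, every element of unit discriminant is $G(\O_{K,S})$-equivalent to an element of $T(D)$, with $D$ in a fixed finite set. This proves Theorem \ref{thm:main}(a).

When $\delta=2$, we have $k_0+1=m-1$. The space of tensors is then $V$ for $L=\O(1,\ldots,1)$, and this pair is not exceptional. Taking $S$ to be the set of archimedean places gives Theorem \ref{thm:tensor}. $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor:det}:}
Regard a triple $v=(A_1,A_2,A_3)$ as a tensor of format $3\times n\times n$. Put $A(\xi)=\sum_j\xi_jA_j$ and $f_v(\xi)=\det A(\xi)$. Suppose that $\Det(v)=0$ for a complex triple $v$. Then there are nonzero vectors $\xi$, $u$, $w$ such that
\begin{equation*}
A(\xi)w=0,\qquad u^tA(\xi)=0,\qquad u^tA_jw=0\quad(j=1,2,3).
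\end{equation*}
The adjugate of $A(\xi)$ equals $c\,wu^t$ for some scalar $c$, which is $0$ if the corank is at least $2$. Hence $\partial_jf_v(\xi)=c\,u^tA_jw=0$ for all $j$, and $\disc(f_v)=0$. As $\Det$ is irreducible with coprime coefficients, it divides the integer polynomial $v\mapsto\disc(f_v)$.

If $f_v=f$, then $\Det(v)$ therefore divides the nonzero element $\disc(f)$ of $\O_K$. After multiplying $v$ by a unit, $\Det(v)$ lies in a fixed finite set. By Theorem \ref{thm:tensor}, our triples meet finitely many orbits of $(\GL_3\times\GL_n\times\GL_n)(\O_K)$. If two of them are equivalent, then the $\GL_3$-component of the equivalence preserves the curve $f=0$. A smooth plane curve of degree at least $3$ has finitely many linear automorphisms, so this component has finitely many possibilities up to a unit scalar. The scalar can be absorbed into one of the factors $\GL_n$, and the first assertion follows. For the second, note that an equivalence $A_j\mapsto PA_jQ$ between two triples with $A_1=I$ has $Q=P^{-1}$. $\Box$

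\section{Infinitely many orbits with the same discriminant}

In this section, we prove Theorems \ref{thm:main}(b) and \ref{thm:fail}. We now allow $V$ to be also the space of tensors of any format with $\delta\geq0$, in which case $G=\prod_{i=0}^r\GL_{k_i+1}$ and $\Delta=\Det$. Over $\C$, we still have $\Delta(v)\neq0$ if and only if the equations making up $v$ have independent differentials at each of their common zeros on $X$ \cite[Chapter 14]{GKZ}.

\subsection{Families over the affine line}

\begin{lemma}\label{lem:line}
Let $v(t)\in V(\Q[t])$. Suppose that $\Delta(v(t))\neq0$ for all $t\in\C$, and that $v(t)$ is $G(\C)$-equivalent to $v(0)$ for only finitely many $t\in\C$. Then for some nonzero integer $D$, the elements of $V(\Z)$ with discriminant $D$ meet infinitely many $G(\Z)$-orbits.
\end{lemma}
\begin{proof}
After scaling, we may assume that $v(t)\in V(\Z[t])$. The polynomial $\Delta(v(t))$ has no complex zeros, so it is a nonzero integer $D$. The points of $\A^1_\Z$ at which $v(t)$ and $v(0)$ are geometrically equivalent form the image of the scheme $\{(\gamma,t):\gamma v(0)=v(t)\}$. This image is constructible, and by hypothesis it omits the generic point. It is therefore contained in the zero locus of a nonzero polynomial $Q\in\Z[t]$.

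Suppose that the elements $v(n)$, for $n\in\Z$ with $Q(n)\neq0$, meet finitely many $G(\Z)$-orbits. Choose representatives $v(n_1),\ldots,v(n_s)$ among them. Take a prime $p$ that divides none of the $Q(n_j)$, and a multiple $n$ of $p$ with $Q(n)\neq0$. Some $v(n_j)$ is $G(\Z)$-equivalent to $v(n)$, which is congruent to $v(0)$ modulo $p$. Hence $p$ divides $Q(n_j)$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}(b):}
Use the coordinates $[x:y]$ on $\P^1$ and $[u_0:\cdots:u_k]$ on $\P^k$. Let $v(t)$ consist of the $k$ forms
\begin{equation*}
(x^a+txy^{a-1})u_0+y^au_1,\qquad x^au_{j-1}+y^au_j\quad(2\leq j\leq k).
\end{equation*}
As linear equations in $u$, these have rank $k$ at every point of $\P^1$. Hence $v(t)$ is nondegenerate for all $t$, and $C_{v(t)}$ is the graph of a map $\psi_t:\P^1\to\P^k$. In terms of $z=x/y$, this map is given by
\begin{equation*}
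u_1/u_0=-(z^a+tz),\qquad u_j/u_{j-1}=-z^a\quad(2\leq j\leq k).
\end{equation*}
Let $t\neq0$. If $k\geq2$, then $\psi_t$ is birational onto its image, whereas $\psi_0$ has degree $a\geq2$ onto its image. If $k=1$, then $a\geq3$, and $\psi_t$ has $a$ ramification points, whereas $\psi_0$ has two. In both cases $v(t)$ is not equivalent to $v(0)$, and Lemma \ref{lem:line} applies. $\Box$

\subsection{Proof of Theorem \ref{thm:fail}}

Let $\Sigma_k$ be the space of binary forms of degree $k$, which we identify with the polynomials in $z$ of degree at most $k$. Both constructions start from the multiplication of binary forms. In boundary format, this tensor and its triangular perturbations are well known; see \cite[Chapter 14]{GKZ} and \cite{AO}.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:fail}(a):}
We have $k_0=k_1+\cdots+k_r$. Our exclusions mean that $r\geq2$, and that $k_i\leq k_0-2$ for every $i\geq1$. We identify
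\begin{equation*}
V=\Hom(\Sigma_{k_1}\otimes\cdots\otimes\Sigma_{k_r},\,\Sigma_{k_0}).
\end{equation*}
There are $\dim X+1$ equations, so a tensor is nondegenerate exactly when they have no common zero, that is, when it kills no nonzero decomposable element. Let $\mu\in V$ be the multiplication map.

Grade $V$, and the Lie algebra $\mathfrak g=\bigoplus_{i=0}^r\End(\Sigma_{k_i})$, by the amount by which a map raises the total exponent of $z$. Then $\mu$ has degree $0$. The part of $V$ of degree $k_0-1$ has dimension $r+1$. Indeed, such a map sends $1\otimes\cdots\otimes1$ to a multiple of $z^{k_0-1}$, sends each of the $r$ monomials of total exponent $1$ to a multiple of $z^{k_0}$, and kills the other monomials. The part of $\mathfrak g$ of degree $k_0-1$ lies in $\End(\Sigma_{k_0})$, and has dimension $2$. Since $r+1>2$, there is an element $\beta\in V(\Q)$ of degree $k_0-1$ with $\beta\notin\mathfrak g\mu$.

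Put $v(t)=\mu+t\beta$. Since $\beta$ has positive degree, for nonzero $p_i\in\Sigma_{k_i}$ the polynomial $v(t)(p_1\otimes\cdots\otimes p_r)$ has the same lowest term as $p_1\cdots p_r$. Thus $v(t)$ is nondegenerate for all $t$. The set of $t$ with $v(t)\in G(\C)\mu$ is constructible and contains $0$. If it were infinite, it would be a neighborhood of $0$, and $\beta$ would lie in the tangent space $\mathfrak g\mu$ of the orbit. So this set is finite, and Lemma \ref{lem:line} applies. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:fail}(b):}
Here $k_1,k_2\geq2$, and a tensor is a system of $m=k_1+k_2$ bilinear equations on $\P^{k_1}\times\P^{k_2}$. We use the coordinates $(p,w)\in\Sigma_{k_1-1}\oplus\C$ and $(q,u)\in\Sigma_{k_2-1}\oplus\C$. Given linear maps $A_i:\Sigma_{k_i-1}\to\Sigma_{m-2}$, let $v(A_1,A_2)$ be the system
\begin{equation*}
wu=0,\qquad pq+uA_1(p)+wA_2(q)=0.
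\end{equation*}
The second equation takes values in $\Sigma_{m-2}$, and so stands for $m-1$ scalar equations.

There are no solutions with $w=u=0$. The solution scheme is therefore the disjoint union of
\begin{equation*}
Z(A_1)=\{([p],q)\in\P(\Sigma_{k_1-1})\times\Sigma_{k_2-1}:\ pq+A_1(p)=0\}
\end{equation*}
and the analogous scheme $Z(A_2)$. As $A_1$ varies, the schemes $Z(A_1)$ form an affine bundle over $\P(\Sigma_{k_1-1})\times\Sigma_{k_2-1}$. Its total space is smooth, of the same dimension as the space of maps $A_1$. By generic smoothness, $Z(A_1)$ is finite and reduced for general $A_1$, and likewise for $A_2$. Then $v(A_1,A_2)$ is nondegenerate.

The group $\SL_2$ acts on the maps $A_i$ by conjugation, without changing the isomorphism class of $Z(A_i)$. Let $N_i$ be the quotient of $\Hom(\Sigma_{k_i-1},\Sigma_{m-2})$ by the subspace of maps given by multiplication by a form, and let $[A_i]\in\P(N_i)$ be the point defined by $A_i$. By the Clebsch--Gordan formula, $N_i$ has a direct summand $\Sigma_{m+k_i-3}$, and $m+k_i-3\geq3$. Hence for general $A_i$, the point $[A_i]$ is defined and has finite stabilizer in $\SL_2(\C)$. Fix rational maps $A_1$ and $A_2$ with all of these properties, and put
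\begin{equation*}
v(t)=v(\gamma_t\cdot A_1,\,A_2),\qquad
\gamma_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\end{equation*}
Then $v(t)$ is nondegenerate for every $t$. It remains to verify the second hypothesis of Lemma \ref{lem:line}.

We first show that the span of the equations of $v(0)$ contains only finitely many bilinear forms of rank one, up to scaling. A member of this span is
\begin{equation*}
c\,wu+\lambda(pq)+u\lambda(A_1p)+w\lambda(A_2q),\qquad c\in\C,\quad\lambda\in\Sigma_{m-2}^*.
\end{equation*}
Suppose that it has rank one and that $\lambda\neq0$. Then $\lambda(pq)$ has rank one. Its matrix is a Hankel matrix with at least two rows and two columns, so $\lambda$ is a multiple of evaluation at a point $\xi\in\P^1$. The rank condition also determines $c$ from $\lambda$, and forces the functional $p\mapsto(A_1p)(\xi)$ to be a multiple of $p\mapsto p(\xi)$. If this happened for infinitely many $\xi$, we would have $p'A_1(p)=pA_1(p')$ for all $p$ and $p'$. Taking $p$ and $p'$ coprime, we see that $A_1$ would be multiplication by a form, contrary to our choice.

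Now suppose that $v(t)$ is equivalent to $v(0)$ for infinitely many $t$. Each equivalence takes $wu$ to a rank one member of the span of $v(0)$, and infinitely many of them take it to the same member up to scaling. So there is a value $t_0$ such that, for infinitely many $t$, some equivalence between $v(t)$ and $v(t_0)$ preserves $wu$ up to scaling. Such an equivalence changes the coordinates by
\begin{equation*}
(p,w)\mapsto(g_1p+wp_0,\ a_1w),\qquad (q,u)\mapsto(g_2q+uq_0,\ a_2u).
\end{equation*}
Setting $w=u=0$, we see that $(g_1,g_2)$ preserves the span of the coefficients of $pq$. It therefore permutes, up to scaling, the rank one members $p(\xi)q(\xi)$ of this span. Thus $g_1$ and $g_2$ preserve the rational normal curves of evaluation functionals, and induce the same automorphism of $\P^1$. Up to scalars, they are both induced by one element $\gamma\in\SL_2(\C)$.

Next set only $w=0$. The term $uq_0$ changes the first linear map by a multiplication map, and the scalars rescale it. Setting only $u=0$ gives the same for the second linear map. After replacing $\gamma$ by its inverse if necessary, we obtain
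\begin{equation*}
\gamma\gamma_t[A_1]=\gamma_{t_0}[A_1],\qquad \gamma[A_2]=[A_2].
\end{equation*}
The second equality leaves finitely many choices for $\gamma$, and the first then leaves finitely many choices for $\gamma_t$. This is a contradiction. Lemma \ref{lem:line} therefore applies, and the proof is complete. $\Box$

\end{document}
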